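# Multicritical Random Matrix Ensembles: Exact Scaling Functions, Extreme Exponents and Lévy Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janik constructed unitary ensembles whose eigenvalue density vanishes like $|x|^\alpha$, $0<\alpha<1$, and proposed an approximate scaling function for them. We obtain universal microscopic limits over the closed range $-1\le\alpha\le\infty$, with explicit answers at both ends. We prove Janik's conjecture that his classes describe the largest eigenvalues of free Lévy ensembles, and we find a further class for Gaussian tails. For $0<\alpha<2$ we give the exact scaling function as a geometrically convergent series. Every one of its zeros lies strictly beyond the position proposed by Janik, by less than $\pi^{-1}\arcsin\frac{\alpha}{2+2\alpha}$ of a spacing.

## 1 Introduction

Polynomial potentials give a discrete set of multicritical points in the Hermitian one-matrix model. Janik [1], and independently Akemann and Vernizzi [2], showed that non-analytic potentials give a continuum of them, with density $|x|^\alpha$ and eigenvalue spacing $N^{-1/(1+\alpha)}$.

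On the microscopic scale, [1] approximates the wavefunction by an infinite product with zeros at the half-integer quantiles of the density. It asks for the exact scaling function, and whether the product might be exact. It also conjectures that the same classes govern the large eigenvalues of the free Lévy ensembles of [3].

We answer these questions and extend the family to its two endpoints. The starting point is that the space of weighted polynomials can be described through the phase $\phi=\pi N\int\rho$ alone. This gives a formula for the kernel at finite $N$ in which one can pass to the limit. The formula remains usable when the density vanishes faster than every power, although the limiting kernel is then no longer a projection.

Section 2 reviews the known regimes and states the universality theorem. Section 3 contains the facts we need about the bulk density. In section 4 we derive the kernel and its limits. Section 5 gives the exact scaling function, including the example $\alpha=1/3$ of [1]. Section 6 lists what remains open.

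## 2 Old and new universality regimes

The sine kernel at $\alpha=0$ [4, 5] and the Painlevé II kernel at $\alpha=2$ [6, 7] are well understood. For $-1<\alpha<0$, the limit for the particular potential $|x|^{1+\alpha}$ is known through a Riemann–Hilbert problem [8, 9] and related integral equations [10]. For non-integer $\alpha>0$, the papers [1, 2] determine the density and the scale. Real exponents also occur in [11], but there the orthogonality measure is fixed and the regime is different.

For heavy tails, [3] solves the Cauchy and Lévy–Smirnov ensembles and proposes the inversion $\lambda\to1/\lambda$. Invariant ensembles that are not defined by a potential can have quite different tail statistics [12]. Log-squared potentials have been studied as models of critical level statistics since [13]. Universal outliers of weakly confined gases in the plane are treated in [14].

### The ensembles

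We take the joint eigenvalue density to be proportional to
$$\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i e^{-NV(\lambda_i)},\qquad V=2U+W,\qquad U(x)=\int\log|x-t|\,\rho(t)\,dt. \tag{1}$$
Here $\rho$ is a probability density, and $W\ge0$ vanishes on its support. These are the Euler–Lagrange conditions for $\rho$ to be the equilibrium density of $V$. If the support is the whole line, then $V=2U$.

Suppose that $\{\rho>0\}$ is, up to finitely many points, a finite union of disjoint open intervals. We call them *pieces* and mark one end of each, finite or infinite. Let $m(x)$ be the mass between $x$ and the marked end of its piece.

- We call $\rho$ *tame* if the pieces can be chosen so that $\rho(x)/\rho(x')$ is bounded over pairs in the same piece with $\frac12\le m(x)/m(x')\le2$.
- We call $\rho$ *smoothly tame* if it is $C^1$ on each piece and $m|\rho'|\le C\rho^2$. This is the Csörgő–Révész condition [15], and it implies tameness.

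Power-law zeros, edges and tails are tame. So are the zero $e^{-1/|x|}$ and Gaussian tails. "Tame away from the origin" refers to the restrictions of $\rho$ to $|x|>\delta$, for all small $\delta>0$.

Let $H^2_\pm\subset L^2(\mathbb R)$ be the Hardy spaces of the two half-planes, with projections $\Pi_\pm$. For a real function $\phi$, let $K[\phi]$ be the orthogonal projection onto
$$\mathcal T[\phi]=\{f\in L^2:\ e^{i\phi}f\in H^2_+,\ e^{-i\phi}f\in H^2_-\}.$$
This space is a Toeplitz kernel [16]. For $\phi=\pi y$, the projection is the sine kernel. Below, points *converge to* a kernel if they converge in distribution to the determinantal process with that kernel.

### The limits

Put $\rho_\pm(r)=\rho(\pm r)$ and $m_\pm(r)=\int_0^r\rho_\pm$. The letter $L$ denotes a function slowly varying at $0$.

**Theorem 1.** *Let $\rho$ be tame away from the origin, and let $W$ be arbitrary.*

*(a) ($-1<\alpha<\infty$.) Let $\rho_\pm(r)\sim c_\pm r^\alpha L(r)$ with $c_\pm>0$. Put $p=1+\alpha$ and choose $r_N\to0$ with $Nr_N^pL(r_N)\to p$. Then the points $\lambda_i/r_N$ converge to $K[\phi]$, where $\phi(\pm y)=\pm\pi c_\pm y^p$ for $y\ge0$.*

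*(b) ($\alpha=\infty$.) Let $\rho$ be smoothly tame, with $m_\pm\rho_\pm'/\rho_\pm^2\to1$ as $r\to0$. Define $r_N^\pm$ by $Nm_\pm(r_N^\pm)=1$, and map $(-r_N^-,r_N^+)$ affinely onto $(-1,1)$. On this interval the eigenvalues converge to*
$$K_\infty(y,y')=\frac{\sinh\frac16(s-s')}{\sqrt3\,\pi\,(y-y')},\qquad s=\log\frac{1+y}{1-y},\quad s'=\log\frac{1+y'}{1-y'}. \tag{2}$$

*(c) ($\alpha=-1$.) Let $\rho_\pm(r)\sim L(r)/r$. Choose $r_N\to0$ so that $NL(r_N)\to a\in(0,\infty)$ and $N\int_{-r_N}^{r_N}\rho\to\theta$ modulo $1$. On $\mathbb R\setminus\{0\}$ the points $\lambda_i/r_N$ converge to the projection onto the closed span of*
$$e_k(y)=y^k|y|^{-\theta}e^{-a\log^2|y|},\qquad k\in\mathbb Z.$$

**Corollary 2.** *Let $\rho$ be positive and continuous on $\mathbb R$, and let $V=2U$.*

*(a) Suppose $\rho(\pm x)\sim c_\pm x^{-1-\gamma}$ as $x\to\infty$, with $\gamma,c_\pm>0$, and put $b_N=(N/\gamma)^{1/\gamma}$. Then the points $b_N/\lambda_i$ converge to the kernel of Theorem 1(a) with $\alpha=\gamma-1$.*

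*(b) If $\rho$ is the standard Gaussian density and $b_N=\sqrt{2\log N}$, then the points $b_N/\lambda_i$ converge on $(-1,1)$ to $K_\infty$.*

The symmetric free stable law of index $\gamma\in(0,2)$ satisfies the hypothesis of (a) [3, 17]. For $1<\gamma<2$ the limit is exactly Janik's class, which proves his conjecture.

In case (b), for $t>1$,
$$\mathbb P(\lambda_{\max}\le tb_N)\to\det(1-K_\infty)_{L^2(0,1/t)},$$
and the right side is $1-(3\sqrt3\,\pi t)^{-1}+o(1/t)$ for large $t$. Thus $\lambda_{\max}/\sqrt{2\log N}$ remains random and heavy-tailed, although the limiting density is Gaussian.

## 3 The density in the bulk

### Janik's potentials

We first check that Theorem 1(a) covers the ensembles of [1]. Let $1<p<2$ and
$$R(s)=(2p-1)s^{2p}-2(p-1)s^p,\qquad V(x)=2\int_0^{|x|}\operatorname{arccosh}\frac{|x|}{s}\,dR(s).$$
By homogeneity, $V$ is a combination of $|x|^p$ and $|x|^{2p}$.

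The arcsine law on $[-s,s]$ has potential $\log(s/2)$ on that interval, and $\log(s/2)+\operatorname{arccosh}(|x|/s)$ outside it. Superpose these laws with weight $dR(s)$, $0<s<1$. The total mass is $R(1)=1$, and the density is
$$\rho(x)=\frac1\pi\int_{|x|}^1\frac{R'(s)\,ds}{\sqrt{s^2-x^2}}=\frac{2p}\pi\sqrt{1-x^2}\,(j_{2p}-j_p),\qquad j_r=(r-1)\int_0^1\big(x^2+(1-x^2)\tau^2\big)^{\frac r2-1}d\tau .$$
Replacing the bracket by $\tau^2$ shows that $j_p<1<j_{2p}$ for $0<|x|\le1$. As $x\to0$ we have $1-j_p\sim c|x|^{p-1}$ with $c>0$, and $j_{2p}-1=o(|x|^{p-1})$. So $\rho$ is positive on $0<|x|<1$, has square-root edges, and vanishes like $|x|^{p-1}$ at the origin. In particular it is tame.

Up to a constant, $V-2U$ vanishes on $[-1,1]$ and equals $2\int_1^{|x|}\operatorname{arccosh}(|x|/s)\,dR(s)\ge0$ outside. The edge at $1$ and the condition $\rho(0)=0$ are the two requirements that fix the couplings in [1], so $V$ is Janik's potential.

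### Replacing the density by a polynomial

Discretizing a potential by quantiles is a standard device [18]. We need a version whose error stays bounded near all the singular points.

**Lemma 3.** *If $\rho$ is tame, there is a constant $C$ with the following property. For every $N$ there is a polynomial $E$ of degree $N$, with zeros in the open lower half-plane and their real parts in the support of $\rho$, such that*
$$\big|\log|E(x)|-NU(x)\big|\le C\qquad(x\in\mathbb R).$$

*Proof.* Consider first a single piece of unit mass, and degree $n$. Let $x(t)$ be the inverse of $m$, and put $q=|x'|=1/\rho(x(t))$. Iterating the tameness condition gives
$$C^{-1}(s/t)^C\le q(s)/q(t)\le C(t/s)^C\qquad(s\le t). \tag{3}$$
Let $I_j$ be the image of $(\frac{j-1}n,\frac jn)$ under $x$, and let $\sigma_j$ be the probability measure $n\rho\,dx$ on $I_j$. Put $\ell_j=\frac1nq(\frac{2j-1}{2n})$. Let $c_1=x(\frac1{2n})$, and for $j\ge2$ let $c_j$ be the mean of $\sigma_j$. We take the zeros $z_j=c_j-i\ell_j$ and estimate
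$$d_j(x)=\log|x-z_j|-\int\log|x-t|\,d\sigma_j(t).$$

For $j\ge2$ we have $|I_j|\asymp\ell_j$, and $\sigma_j$ has density $O(1/\ell_j)$. This bounds $d_j$ near $I_j$. Away from $I_j$ we expand about $c_j$, and the linear term cancels. Hence
$$|d_j(x)|\le \frac{C\ell_j^2}{(\ell_j+\operatorname{dist}(x,I_j))^2}.$$
Let $I_{j_0}$ be the interval nearest to $x$. The intervals with index at least $2$ in $[j/2,2j]$ have length comparable to $\ell_j$. At least $\min(|j-j_0|,j/2)-2$ of them separate $I_j$ from $x$. Therefore $|d_j|\le C(1+|j-j_0|)^{-2}+Cj^{-2}$, and the sum over $j\ge2$ is bounded.

The measure $\sigma_1$ is the law of $c_1+\ell_1X(\tau)$ with $\tau$ uniform on $(0,1)$. By (3), $C^{-1}\tau^C\le|X'|\le C\tau^{-C}$. So the means of $\log(1+|X|)$ and of $\log^+(1/|y-X|)$ are bounded, uniformly in $n$ and $y$. It follows that the mean of $\log|y-X|$ is $\log|y+i|+O(1)$, and $d_1$ is bounded.

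Taking $n=1$ shows also that each normalized piece has potential $\log|x+i|+O(1)$. For pieces of masses $\mu_k$, choose integers $n_k\ge0$ with $\sum n_k=N$ and $|n_k-N\mu_k|\le1$, and multiply the corresponding polynomials. The extra error is $\sum_k(n_k-N\mu_k)\log|x+i|+O(1)=O(1)$. ∎

## 4 Microscopic behaviour — the exact kernel

### Finite $N$

We use standard facts about Hardy spaces [19] and regular variation [20]. Put
$$\phi(x)=\pi N\int_{-\infty}^x\rho,\qquad v=e^{i\phi},\qquad u=v^2,\qquad \mathcal T_N=\{Pe^{-NU}:\deg P<N\},$$
and define
$$A=v\Pi_++\bar v\Pi_-,\qquad \Gamma=\Pi_-u\Pi_+,\qquad M=A^*A=1+\Gamma+\Gamma^*.$$
Then $\ker A^*=\mathcal T[\phi]$. The operator $S=1-AA^*=\bar v\Pi_+v-v\Pi_+\bar v$ has the familiar semiclassical kernel
$$S(x,x')=\frac{\sin(\phi(x)-\phi(x'))}{\pi(x-x')}.$$

**Lemma 4.** *If $\rho$ is tame, then $\mathcal T_N=\mathcal T[\phi]$, and $\|\Gamma\|\le\kappa<1$ with $\kappa$ independent of $N$. The projection $K_N$ onto $\mathcal T_N$ satisfies*
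$$K_N=1-AM^{-1}A^*,\qquad \|S^n-K_N\|\le\kappa^n. \tag{4}$$

*Proof.* The function $Q(z)=\exp\big(N\int\log(z-t)\rho(t)dt\big)$ is outer in the upper half-plane, with boundary values $\pm e^{NU}\bar v$. By Lemma 3, $G=E/Q$ is outer and $e^{-C}\le|G|\le e^C$.

Write $f=he^{-NU}$. Then $vf=\pm Gh/E$ and $\bar vf=\pm\bar Gh/\bar E$. So $f\in\mathcal T[\phi]$ exactly when $h/E\in H^2_+\ominus\Theta H^2_+$, where $\Theta=\bar E/E$ is a Blaschke product of degree $N$. This says that $h$ is a polynomial of degree less than $N$.

Next, $u=\Theta G/\bar G$. Hence
$$|u-e^{-2C}\Theta G^2|=1-e^{-2C}|G|^2\le1-e^{-4C}=:\kappa .$$
Since $\Theta G^2\in H^\infty$, we get $\|\Gamma\|\le\kappa$. Thus $M$ is invertible, and $AM^{-1}A^*$ is the projection onto $(\ker A^*)^\perp$. On that space $S$ is unitarily equivalent to $1-M$, which has norm at most $\kappa$. On $\ker A^*$ we have $S=1$. ∎

So the semiclassical kernel is the first term of a sequence that converges geometrically to the exact kernel for $W=0$. The next estimate allows us to include $W$.

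**Lemma 5.** *For $f\in\mathcal T_N$ we have $\|f\|^2\le C\int_{\operatorname{supp}\rho}|f|^2$, with $C$ independent of $N$.*

*Proof.* For $h\in H^\infty$ the functions $hvf$ and $\bar vf$ are orthogonal, so $\int hu|f|^2=0$. On the circle $\mathbb R\cup\{\infty\}$, the gaps of the support are finitely many arcs $J_1,\dots,J_r$ with disjoint closures. On $J_k$ the function $u$ is a constant $u_k$.

By Runge's theorem there are fixed $h_k\in H^\infty$ that are within $1/(2r)$ of $1$ on $J_k$, and within $1/(2r)$ of $0$ on the other gaps. For $h=\sum\bar u_kh_k$ we have $\operatorname{Re}(hu)\ge\frac12$ on all gaps. The claim follows. ∎

Let $\tilde K_N$ be the reproducing kernel of $\mathcal T_N$ for the norm of $L^2(e^{-NW})$. Where $W=0$, it is the correlation kernel of (1). We have
$$\langle\tilde K_Ng,g\rangle=\sup\Big\{|\langle f,g\rangle|^2:\ f\in\mathcal T_N,\ \int|f|^2e^{-NW}\le1\Big\}. \tag{5}$$
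Lemma 5 therefore gives $K_N\le\tilde K_N\le CK_N\le CS^2$.

### Passing to the limit

Rescale by $x=x_N+r_Ny$. Let $\rho_N(y)=Nr_N\rho(x)$, let $\phi_N$ be a primitive of $\pi\rho_N$, and write $v_N,u_N,A_N,\dots$ for the rescaled objects. Lemmas 4 and 5 are unaffected by the rescaling.

**Proposition 6.** *Let $\rho$ be tame, and suppose that on each compact set of $y$ the function $W$ vanishes for large $N$. Let $\Omega$ be an open interval such that:*

*(i) on compact subsets of $\Omega$, the $\phi_N$ are uniformly Hölder continuous and converge to a function $\phi$;*

*(ii) if $\Omega\ne\mathbb R$, then $\rho$ is smoothly tame and $\int_J\rho_N\to\infty$ for every open interval $J$ disjoint from $\Omega$.*

*Define $A$, $\Gamma$ and $M=1+\Gamma+\Gamma^*$ using $v=1_\Omega e^{i\phi}$ and $u=v^2$. Then $\tilde K_N$ converges, in trace norm on compact subsets of $\Omega$, to the operator $K=1-AM^{-1}A^*$ on $L^2(\Omega)$.*

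*If $\Omega=\mathbb R$, then $K=K[\phi]$. If moreover the $\phi_N$ are locally uniformly Lipschitz, the kernels converge locally uniformly.*

Local convergence in trace norm gives convergence of the Fredholm determinants, and so of the point processes.

*Proof.* **Step 1.** We show that $\Pi_-(u_Ng)\to0$ for $g\in L^2(\mathbb R\setminus\Omega)$.

Pass to a subsequence along which the rescaled ends of the pieces converge in $[-\infty,\infty]$. By density we may take $g$ smooth and supported in a compact interval $J$ that avoids these limits and $\bar\Omega$. By (ii), a neighbourhood of $J$ lies in a single piece for large $N$, and $m_N=Nm\to\infty$ uniformly on $J$. Since $|(1/\rho_N)'|\le C/m_N$ and $\int_J\rho_N\to\infty$, also $\rho_N\to\infty$ uniformly on $J$.

For $t>0$, integration by parts gives
$$\Big|\int g\,e^{i(2\phi_N+ty)}dy\Big|\le\int\Big|\Big(\frac g{2\pi\rho_N+t}\Big)'\Big|\,dy .$$
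Take the $L^2(dt)$ norm and use $|\rho_N'|\le C\rho_N^2/m_N$:
$$\|\Pi_-(u_Ng)\|\le C\int_J\rho_N^{-1/2}+C\int_J\frac{\rho_N^{1/2}}{m_N}\le o(1)+C\Big(\int_J\frac{\rho_N}{m_N^2}\Big)^{1/2}.$$
The last integral is at most $1/\min_Jm_N$, which tends to $0$.

**Step 2.** By Step 1, its complex conjugate and (i), we have $\Gamma_N\to\Gamma$ and $\Gamma_N^*\to\Gamma^*$ strongly. The uniform bound $\kappa$ then gives $M_N^{-1}\to M^{-1}$ strongly. For $g\in L^2(\Omega)$ we have $A_N^*g\to A^*g$. So (4) yields
$$\langle\tilde K_Ng,g\rangle\ge\langle K_Ng,g\rangle\to\langle Kg,g\rangle .$$

**Step 3.** Let $f$ be admissible in (5), and fix $h\in L^2$. Since $A_N^*f=0$, Lemma 5 gives
$$|\langle f,g\rangle|=|\langle f,g-A_Nh\rangle|\le\|g-A_Nh\|+C\big\||g|+|\Pi_+h|+|\Pi_-h|\big\|_{L^2(\{W\ne0\})}.$$
The last term tends to $0$. Hence
$$\limsup_N\,\langle\tilde K_Ng,g\rangle\le\inf_h\big(\|g\|^2-2\operatorname{Re}\langle A^*g,h\rangle+\langle Mh,h\rangle\big). \tag{6}$$
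The infimum is $\langle Kg,g\rangle$. So $\tilde K_N\to K$ weakly on $L^2(\Omega)$.

**Step 4.** Let $I\subset\Omega$ be compact, with a compact neighbourhood $J\subset\Omega$, and let $\nu$ be the Hölder exponent on $J$. As $\phi_N$ is monotone, $\int_I|\phi_N(y+h)-\phi_N(y)|dy\le C|h|$ for small $h$. So the strip $|y-y'|<\delta$ contributes $O(\delta^\nu)$ to the squared Hilbert–Schmidt norm of $1_IS_N1_J$. These operators therefore converge in that norm. The remaining part is
$$1_IS_N1_{J^c}=\tfrac1{2\pi i}(v_NZ\bar v_N-\bar v_NZv_N),$$
where $Z=1_I(y)1_{J^c}(y')/(y-y')$ is a fixed Hilbert–Schmidt kernel, and $v_N$ converges uniformly on $I$.

Consequently $1_IS_N$ is bounded in Hilbert–Schmidt norm. Moreover, a suitable finite-rank projection $\Pi_0$ makes $(1-\Pi_0)1_IS_N$ as small as we wish in that norm, for all large $N$. Since $\tilde K_N\le CS_N^2$, the traces of $1_I\tilde K_N1_I$ are bounded, and are uniformly small on the range of $1-\Pi_0$. For positive operators, this turns weak convergence into convergence in trace norm.

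Finally, if $\Omega=\mathbb R$ then $M=A^*A$, so $K$ projects onto $\ker A^*=\mathcal T[\phi]$. In the Lipschitz case $S_N(y,\cdot)$ converges in $L^2$, locally uniformly in $y$. The identity $\tilde K_N=S_N\tilde K_NS_N$ then gives locally uniform convergence of the kernels. ∎

### Finite exponents

Under the hypotheses of Theorem 1(a), Karamata's theorem gives $m_\pm\sim c_\pm r^pL/p$. So $\rho$ is tame at the origin as well, and $\phi_N\to\phi$. Potter's bounds give $\rho_N(y)\le C_\epsilon|y|^{\alpha-\epsilon}$ on compact sets, for every $\epsilon>0$. This implies (i), and Proposition 6 applies with $\Omega=\mathbb R$. For $\alpha>0$ the $\phi_N$ are locally uniformly Lipschitz.

### The exponent $\alpha=\infty$

The hypothesis of Theorem 1(b) says that $(m_\pm/\rho_\pm)'\to0$. As $m_\pm(0)=0$, it follows that $m_\pm/\rho_\pm=o(r)$. Hence $m_\pm(\tau r)/m_\pm(r)\to0$ for each $\tau<1$.

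The rescaled mass therefore tends to $0$ on compact subsets of $\Omega=(-1,1)$, and to $\infty$ on intervals outside $\Omega$. Since $\rho_\pm$ increase near $0$, we also have $\rho_N\to0$ locally uniformly in $\Omega$. Proposition 6 applies with $\phi=0$.

We evaluate $K$ with the algebra of two projections [21]. Let $\chi=1_\Omega$, $\Sigma=\Pi_+-\Pi_-$ and $D=\chi-\Sigma\chi\Sigma$. Then $A=\chi$ and $M=1+D/2$. The operator $D^2$ commutes with $\chi$, and on $L^2(\Omega)$
$$\chi D\chi=\chi D^2\chi=1-(\chi\Sigma\chi)^2=:d .$$
From $M^{-1}=(1-D/2)(1-D^2/4)^{-1}$ we get $K=d/(4-d)$.

In the variable $s$ of (2), $\chi\Sigma\chi$ is convolution with $i/(2\pi\sinh\frac s2)$. This is the Fourier multiplier $\tanh\pi k$. So $K$ is the multiplier $(1+2\cosh2\pi k)^{-1}$, with convolution kernel
$$\frac1{2\pi}\int\frac{e^{iks}\,dk}{1+2\cosh2\pi k}=\frac{\sinh(s/6)}{2\sqrt3\,\pi\sinh(s/2)} .$$
Returning to $y$ gives (2), and proves Theorem 1(b).

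The same computation applies without rescaling when $W=0$ and $\rho$ is smoothly tame with support $\mathbb R\setminus(-1,1)$. The eigenvalues in the gap then converge to $K_\infty$. This is a real-line counterpart of the outlier universality in [14].

### The exponent $\alpha=-1$

Now $\rho$ is not tame at the origin, so we replace Step 2 by trial functions.

Changing $\theta$ by $1$ multiplies the span of the $e_k$ by $\operatorname{sgn}y$, which does not alter the process. So along subsequences we may write $N\int_{-r_N}^{r_N}\rho=n_N+\theta_N$, with $n_N$ even and $\theta_N\to\theta$. Slow variation gives $n_N\to\infty$, $n_N=o(N)$ and $Nr_N\to0$.

Normalize $\phi_N(1)=0$. Then $v_N\to e^{i\phi}$ locally uniformly off the origin, where
$$\phi=\pi a\log y\quad(y>0),\qquad \phi=-\pi(\theta+a\log|y|)\quad(y<0).$$
The inclusion $\mathcal T_N\subset\ker A_N^*$ still holds, because $Q$ is outer and $U=o(\log|x|)$ at the origin. Lemma 5 and Steps 3 and 4 use only this inclusion, so they remain valid. The infimum in (6) is $\|K[\phi]g\|^2$. By (5), it now suffices to prove two claims.

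*Claim 1: $\mathcal T[\phi]$ lies in the closed span of the $e_k$.*

Let $f\in\mathcal T[\phi]$ and $h=f|y|^\theta e^{a\log^2|y|}$. On the real line $h=e^{i\phi}fe^\Lambda$, where
$$\Lambda(z)=a(\log z-i\pi/2)^2+\theta\log z+a\pi^2/4 .$$
So $h$ extends to the upper half-plane, and likewise to the lower one. By Morera's theorem it is analytic in $\mathbb C\setminus\{0\}$, say $h=\sum h_kz^k$.

A function in $H^2_\pm$ has uniformly bounded $L^2$ norms on the rays from the origin in its half-plane. Also $|e^\Lambda|\le C|z|^\theta e^{a\log^2|z|}$. Integrating over the angle gives $\sum|h_k|^2\|e_k\|^2<\infty$. The Gram matrix of the normalized $e_k$ has entries of modulus at most $e^{-(j-k)^2/(8a)}$, so it is bounded. Hence $\sum h_ke_k$ converges to $f$ in $L^2$.

*Claim 2: each $e_k$ is an $L^2$ limit of elements of $\mathcal T_N$.*

Split $\rho=\rho^{\rm in}+\rho^{\rm out}$ at $|x|=\delta$. Apply Lemma 3 to the normalized $\rho^{\rm out}$, with degree $\lfloor N\int\rho^{\rm out}\rfloor$. The function $Ee^{-NU^{\rm out}}$, divided by its value at $0$, is bounded uniformly in $N$. It tends to $1$ for fixed $y$, because $Nr_N\to0$ and the zeros of $E$ have modulus at least $\delta$.

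With $s=\log|y|$, write
$$NU^{\rm in}=\text{const}+(n_N+\theta_N)s+D_N(s)+X_N(y),\qquad X_N(y)=\int\log\frac{|y-t|}{\max(|y|,|t|)}\,\rho_N^{\rm in}(t)\,dt .$$
Here $D_N(0)=D_N'(0)=0$ and $D_N''(s)=e^s(\rho^{\rm in}_N(e^s)+\rho^{\rm in}_N(-e^s))$. So $D_N$ is convex and tends to $as^2$.

Put $\beta_N(s)=NL(\min(r_Ne^s,\delta))$. Given $\epsilon\le\frac12$, Potter's bounds hold with exponent $\epsilon$ once $\delta$ is small. They show that $X_N$ tends to a constant and that $|X_N|\le C_0\beta_N(s)$, with $C_0$ absolute. For $r_Ne^s\le\delta$ they also give
$$D_N(s)\ge\tfrac12\beta_N(s)\int_0^{|s|}\sigma e^{-\epsilon\sigma}d\sigma .$$
For larger $s$, $D_N$ increases while $\beta_N$ is constant. Choosing $\epsilon$ small, we obtain $|X_N|\le\frac12D_N+C$ everywhere.

By convexity, for each $B$ we have $D_N\ge B|s|-C_B$ for large $N$. Dominated convergence now shows that suitable multiples of $x^{n_N+k}Ee^{-NU}$ tend to $e_k$ in $L^2$. These functions lie in $\mathcal T_N$ for large $N$. This completes the proof of Theorem 1.

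### Lévy and Gaussian tails

We use the inversion $y=1/x$, as proposed in [3]. Let $\tilde\rho(y)=y^{-2}\rho(1/y)$, with potential $\tilde U$. Then $U(x)=\tilde U(y)-\log|y|+\text{const}$.

The Vandermonde factor, the weight and the Jacobian contribute the powers $-2(N-1)$, $2N$ and $-2$ of each $|y_i|$. These cancel. So the inverted eigenvalues form exactly the ensemble (1) with density $\tilde\rho$.

In Corollary 2(a), $\tilde\rho(\pm y)\sim c_\pm y^{\gamma-1}$ at the origin and $\tilde\rho\sim\rho(0)y^{-2}$ at infinity. Theorem 1(a) applies.

In Corollary 2(b), $\tilde\rho\propto y^{-2}e^{-1/(2y^2)}$. Near the origin $m_\pm\sim r^3\tilde\rho$ and $\tilde\rho'\sim r^{-3}\tilde\rho$, and at infinity $m|\tilde\rho'|/\tilde\rho^2\to2$. Theorem 1(b) applies, with $r_N^\pm\sim1/b_N$. This proves the corollary.

## 5 The exact scaling function, and the example $\alpha=1/3$

Let $0<\alpha<2$, and take $c_+=c_-$ in Theorem 1(a). Adjust $r_N$ by a constant factor so that $\phi(y)=\frac12\operatorname{sgn}(y)|y|^p$. Define the generalized Airy function and its Hankel operator by
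$$\eta(t)=\frac1\pi\int_0^\infty\cos(x^p+tx)\,dx,\qquad (\mathsf Tg)(s)=\int_0^\infty\eta(s+t)g(t)\,dt .$$
Put $\varepsilon_\alpha=\alpha/(2+2\alpha)<1/3$, and set
$$k_\pm=\sum_{n\ge0}(\mp\mathsf T)^n\eta,\qquad b_\pm(y)=1\mp\int_0^\infty k_\pm(t)e^{iyt}dt,$$
$$F_+=\operatorname{Re}(e^{i\phi}b_+),\qquad F_-=\operatorname{Im}(e^{i\phi}b_-).$$
The functions $k_\pm$ solve the equations $(1\pm\mathsf T)k_\pm=\eta$, which are of Marchenko type [22].

**Theorem 7.** *The $n$-th term of the series has $L^1$ norm at most $\varepsilon_\alpha^{n+1}$, and*
$$K[\phi](x,y)=\frac{F_-(x)F_+(y)-F_+(x)F_-(y)}{\pi(x-y)}. \tag{7}$$
*Suppose that $V$ is even and the weight has all moments. Then the wavefunctions $\psi_N=P_Ne^{-NV/2}$, where $P_N$ is the $N$-th orthogonal polynomial, satisfy*
$$\psi_N(r_Ny)/\psi_N(0)\to F_+(y)/F_+(0)$$
*locally uniformly along even $N$. Moreover $|F_+-\cos\phi|<\varepsilon_\alpha$. The positive zeros $y_0<y_1<\cdots$ of $F_+$ are simple and obey*
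$$0<\frac{\phi(y_j)}\pi-\Big(j+\frac12\Big)<\frac1\pi\arcsin\varepsilon_\alpha . \tag{8}$$

*Proof.* **The function $\eta$.** Rotate the contour to the ray of angle $\vartheta_0=\pi/(2p)$:
$$\eta(t)=\frac1\pi\operatorname{Re}\,e^{i\vartheta_0}\int_0^\infty\exp(-r^p+itre^{i\vartheta_0})\,dr .$$
Replacing $e^{-r^p}$ by $1$ gives $\operatorname{Re}(i/t)=0$, so $\eta=O(t^{-1-p})$. Integrating over $0<t<T$ and letting $T\to\infty$ gives
$$\int_0^\infty\eta=\frac1\pi\int_0^\infty e^{-r\sin\vartheta_0}\sin(r\cos\vartheta_0)\frac{dr}r=\frac12-\frac1{2p}=\varepsilon_\alpha .$$

For signs we use the path of steepest descent, as in Zolotarev's treatment of stable laws [23]. For $t>0$ and $1<p<3$ it is
$$z=re^{i\vartheta},\qquad r^{p-1}=-t\cos\vartheta/\cos p\vartheta,\qquad \vartheta_0<\vartheta<\pi/2 .$$
On this path $z^p+tz=i\sigma$ with $\sigma$ real. There is no saddle point in the quadrant, so $\sigma$ increases from $0$ to $\infty$. Integration by parts gives
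$$\eta^{(j)}(t)=\frac1{\pi(j+1)}\int_0^\infty\operatorname{Re}(i^jz^{j+1})\,e^{-\sigma}d\sigma .$$
Since $\pi/6<\vartheta<\pi/2$, we find $\eta>0$, $\eta'<0$ and $\eta''>0$.

It follows that $|\mathsf Tg|\le\eta\|g\|_1$. This proves the bound on the series. It also gives $|k_\pm|\le\eta/(1-\varepsilon_\alpha)$, so that $b_\pm$ are $C^1$.

**The kernel.** The negative-frequency part of $u=e^{2i\phi}$ is $\int_0^\infty\eta(t)e^{-iyt}dt$. The equations for $k_\pm$ therefore say that $ub_\pm\pm\bar b_\pm\in H^\infty$. Equivalently, $vF_\pm\in H^\infty$. The function
$$(ub_++\bar b_+)b_--(ub_--\bar b_-)b_+=2\operatorname{Re}(b_+\bar b_-)$$
is real and lies in $H^\infty$, so it is constant. Letting $y\to\infty$ shows that $\operatorname{Re}(b_+\bar b_-)=1$.

Let $K_y(x)$ be the right side of (7). It is real and square integrable, and $vK_y$ is an $H^\infty$ function divided by $x-y$. Hence $K_y\in\mathcal T[\phi]$.

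For $f\in\mathcal T[\phi]$ we have $vfb_\pm\in H^2_+$ and $\bar vf\bar b_\pm\in H^2_-$. The Plemelj formulas give
$$\mathrm{PV}\!\int\frac{fF_+}{x-y}dx=-\pi f\operatorname{Im}(vb_+)(y),\qquad \mathrm{PV}\!\int\frac{fF_-}{x-y}dx=\pi f\operatorname{Re}(vb_-)(y).$$
Thus $\int fK_y=f(y)\operatorname{Re}(b_+\bar b_-)(y)=f(y)$. This proves (7).

**The zeros.** We have $k_+=(1-\mathsf T^2)^{-1}(\eta-\mathsf T\eta)$ and $\mathsf T\eta\le\varepsilon_\alpha\eta$. So $k_+>0$, and then $k_+=\eta-\mathsf Tk_+<\eta$. In particular $|b_+-1|<\varepsilon_\alpha$, which bounds $F_+-\cos\phi$. By convexity of $\eta$,
$$-k_+'(s)=|\eta'(s)|-\int_0^\infty|\eta'(s+t)|k_+(t)\,dt\ge(1-\varepsilon_\alpha)|\eta'(s)|>0 .$$
The sine transform of a positive, strictly decreasing integrable function is positive. So $\operatorname{Im}b_+<0$ for $y>0$, and
$$F_+=|b_+|\cos(\phi-\beta),\qquad 0<\beta(y)<\arcsin\varepsilon_\alpha .$$
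Every positive zero therefore lies in one of the windows (8), and each window contains a zero.

Since $|b_--1|\le\varepsilon_\alpha/(1-\varepsilon_\alpha)<\frac12$, we have $|\arg b_-|<\pi/6$. So $F_-$ has a fixed sign in each window. At a zero $y$ of $F_+$,
$$-F_+'(y)F_-(y)=\pi K[\phi](y,y)=\pi\|K_y\|^2>0 .$$
All zeros in a window thus have nonzero derivatives of the same sign, so there is exactly one.

**The wavefunction.** The function $F_+$ is even, $F_-$ is odd, and $F_+(0)=b_+(0)>0$. Fix $y$ with $F_-(y)\ne0$. By the Christoffel–Darboux formula, for even $N$ the even part in $x$ of $(x-y)\tilde K_N(x,y)$ is a multiple of $\psi_N(r_Nx)$. By Proposition 6 and (7), it converges locally uniformly to $-F_+(x)F_-(y)/\pi$. Dividing by the value at $x=0$ finishes the proof. ∎

Janik's product has its zeros at $\phi(y)=\pi(j+\frac12)$. By (8), it is not exact for any $\alpha\in(0,1)$, and none of its zeros is exact.

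The same inequality explains its accuracy. For $\alpha=1/3$ we have $\varepsilon_\alpha=1/8$, so every true zero is within $0.04$ of a spacing of Janik's position. Keeping $n$ terms of the series determines $F_+$ on the whole line with error at most $8^{-n}/7$. Keeping none gives $\cos\phi$, the mesoscopic approximation of [24] in the form used in [1].

## 6 Discussion

The classes of [1] belong to a family indexed by $-1\le\alpha\le\infty$. By inversion, they also describe extreme eigenvalues when the spectrum is unbounded, with tail index $1+\alpha$ for power laws and $\alpha=\infty$ for the Gaussian density.

Several questions remain. We have treated only unitary symmetry. At $\alpha=-1$ we have described the scales on which the mass per unit of $\log|x|$ is of order one, but not the eigenvalues nearest to the origin.

For $\alpha\ge2$ the limit is given by $K[\phi]=\lim_nS^n$, but our proof of (8) does not apply. The right side of (8) tends to $1/6$ as $\alpha\to\infty$, which is the exponent appearing in (2). This suggests that a bound of $1/6$ of a spacing holds for all $\alpha>0$. We have not proved it.
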